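\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\mc}{\mathcal C}
\newcommand{\ma}{\mathcal A}
\newcommand{\me}{\mathcal E}
\newcommand{\mn}{\mathcal N}
\newcommand{\ms}{\mathcal S}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}

\title[Critical thresholds for the hydrodynamic Kuramoto model]{A short proof of the critical thresholds for the hydrodynamic Kuramoto model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the critical threshold theorem of Choi and Lee for the pressureless Euler system associated with the Kuramoto model with inertia, including the local-in-time well-posedness on which it rests. The characteristic flow is constructed first, for all times. Once its force is regarded as given, each characteristic is an orbit of a forced pendulum, and the derivatives of the pendulum flow are bounded independently of the natural frequency. Weighted Sobolev regularity then follows from the chain rule, and both thresholds follow from one linear equation for the Jacobian. The proof uses no approximate Eulerian solutions and no energy estimates. For identical oscillators, we also obtain exponential synchronization without the a priori regularity bound assumed in the original work.
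\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Large populations of coupled oscillators, from flashing fireflies to the generators of a power grid, tend to settle on a common rhythm. The standard models of this behavior go back to Winfree \cite{Win} and Kuramoto \cite{Kura}; see \cite{ABPRS} for a survey. The version with inertia originates in work of Ermentrout \cite{Erm} and displays discontinuous phase transitions and hysteresis \cite{TLO}. By applying a mono-kinetic closure to its mean-field limit, Choi and Lee \cite{CL} obtained the system
\begin{equation}\label{main}
\begin{aligned}
&\pa_t\rho+\pa_\theta(\rho u)=0,\qquad (\theta,\Omega)\in\T\times\R,\quad t>0,\\
&\pa_t(\rho u)+\pa_\theta(\rho u^2)=\frac{\rho}{m}\left(-u+\Omega+K\int_{\T\times\R}\sin(\theta_*-\theta)\rho(\theta_*,\Omega_*,t)g(\Omega_*)\,d\theta_*d\Omega_*\right),
\end{aligned}
\end{equation}
supplemented with
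\begin{equation}\label{ini}
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{equation}
The unknowns are the density $\rho$ and the velocity $u$ of the oscillators with phase $\theta\in\T=\R/2\pi\mathbb Z$ and natural frequency $\Omega$. The frequencies are distributed according to $g$, the inertia is $m>0$, and the coupling strength is $K>0$.

Our main subject is the critical threshold theorem \cite[Theorem 5.2]{CL}, together with the existence theorem \cite[Theorem 5.1]{CL} that it presupposes. Set
\begin{equation}\label{thr}
d_-:=\frac{-1-\sqrt{1-4Km}}{2m}\quad(\text{when }4Km\le1),\qquad d_-^*:=\frac{-1-\sqrt{1+4Km}}{2m}.
\end{equation}
These theorems say that \eqref{main} is locally well-posed in Sobolev spaces weighted by $g$, that the solution is global if $4Km\le 1$ and $\pa_\theta u_0\ge d_-$ everywhere, and that it blows up in finite time if $\pa_\theta u_0<d_-^*$ somewhere.

Results of this kind were obtained for the Euler--Poisson equations in \cite{ELT} and for alignment models in \cite{TT,CCTT}. In particular, \cite{CCTT} contains thresholds of the form \eqref{thr} for interaction potentials with bounded second derivative. The proof in \cite{CL} follows the scheme customary in this subject. A local solution is built from a sequence of linearized systems, by energy estimates at each order of differentiation and a Cauchy estimate in weaker norms. A Riccati inequality then controls $\pa_\theta u$, and a further a priori estimate allows the solution to be continued.

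In the current work we proceed in the opposite order. Let $d\mu:=\rho_0g\,d\theta d\Omega$. The characteristics $\eta=\eta(\theta,\Omega,t)\in\R$ of \eqref{main} obey the closed equation
\begin{equation}\label{flow}
m\ddot\eta+\dot\eta=\Omega+F[\eta],\qquad (\eta,\dot\eta)|_{t=0}=(\theta,u_0),
\end{equation}
as noted in \cite{CL}, where
\[
F[\eta](\theta,\Omega,t):=K\int_{\T\times\R}\sin\big(\eta(\theta_*,\Omega_*,t)-\eta(\theta,\Omega,t)\big)\,d\mu(\theta_*,\Omega_*).
\]
This equation is globally Lipschitz, so one contraction in the supremum norm solves it for all times. The force is then a known function, and we can write
\[
\eta=X(t;\theta,u_0(\theta,\Omega),\Omega),
\]
where $X$ is the flow of a forced pendulum. The key point is that the derivatives of $X$ in its initial data are bounded uniformly in the data and in $\Omega$. As long as the Jacobian $J=\pa_\theta\eta$ stays away from zero, the derivatives of $\rho$ and $u$ are therefore dominated pointwise, along characteristics, by a single function of the initial data. This one bound replaces both the local theory and the continuation argument. What remains is to decide whether $J$ vanishes, and $J$ solves a linear equation.

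Several ingredients are borrowed. Solving a mean-field equation through its characteristics is the method of Braun and Hepp \cite{BH} and Dobrushin \cite{Do}; see \cite{CHY2} for the kinetic Kuramoto model with inertia. Carrillo, Choi, and Zatorska \cite{CCZ} read critical thresholds off the Jacobian for a damped Euler--Poisson system whose flow is explicit, and Bhatnagar and Liu \cite{BL} linearized the characteristic equations of a related system. Closest in spirit are the papers of Carrillo, Choi, and Tadmor \cite{CCT} and of Choi and Tadmor \cite{CT} on alignment dynamics. The former takes a global Lagrangian flow as the primary object, and the latter detects breakdown through its Jacobian. Our contribution is to obtain the full weighted Sobolev theory of \eqref{main} from this viewpoint by the chain rule. We use no result of \cite{CL}.

In Section \ref{sec_pre} we construct $\eta$ and $X$. Local well-posedness is Theorem \ref{thm_loc} in Section \ref{sec_loc}, and the main result is Theorem \ref{thm_cri} in Section \ref{sec_cri}. We also treat the remaining theorems of \cite{CL}, none of which is needed for the main result. The Lagrangian existence theorem \cite[Theorem 3.1]{CL} is false as stated for general $g$. In Section \ref{sec_lag} we give a counterexample and prove a corrected version. Section \ref{sec_syn} contains the two synchronization theorems.

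We end this section with notation and standing assumptions. Functions on $\T$ are identified with periodic functions on $\R$, all functions are Borel, a dot denotes $\pa_t$, and $(w\circ\eta)(\theta,\Omega,t):=w(\eta(\theta,\Omega,t),\Omega,t)$. As in the estimates of \cite{CL}, Sobolev norms involve only derivatives in $\theta$:
\[
\|w\|_{L^2_g}^2:=\int_{\T\times\R}w^2g\,d\theta d\Omega,\qquad \|w\|_{H^s_g}^2:=\sum_{k=0}^s\|\pa_\theta^kw\|_{L^2_g}^2 .
\]
The distribution $g$ may be any probability measure, for instance a Dirac mass. We assume, as in \cite{CL}, that
\begin{equation}\label{standing}
\int_\R\Omega^2g(\Omega)\,d\Omega<\infty,\qquad \rho_0\ge0,\qquad \int_\T\rho_0(\theta,\Omega)\,d\theta=1\quad\text{for all }\Omega,
\end{equation}
so that $\mu$ is a probability measure. Constants may depend on $m$, $K$, $g$, and the integer $s\ge1$ without mention.

By a \emph{solution on $[0,T]$} we mean a pair $(\rho,u)$ such that $\rho$ and $\pa_\theta u$ are bounded on $\T\times\R\times[0,T]$ and, for each $\Omega$, the function $u(\cdot,\Omega,\cdot)$ is bounded and \eqref{main}--\eqref{ini} holds in the sense of distributions. The bound on $u$ is no restriction: the oscillation of $u$ in $\theta$ is bounded, $\int_\T\rho\,d\theta=1$, and $\int_\T\rho u\,d\theta$ solves a linear differential equation with bounded source. Thus the class in which we prove uniqueness contains that of \cite{CL}.

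Since $\Omega$ is only a parameter, hypotheses and equations are imposed for every $\Omega$. The proofs are unchanged if $\Omega$ is restricted to a Borel set of full $g$-measure, which covers the reading ``for almost every $\Omega$''. In that reading the blow-up condition must of course hold for a non-null set of frequencies.

\section{Preliminaries}\label{sec_pre}

\subsection{The characteristic flow}
We first solve \eqref{flow}. No regularity of the data is required.

\begin{lemma}\label{lem_flow}
The problem \eqref{flow} has a unique solution on $[0,\infty)$, and on every interval $[0,T]$.
\end{lemma}

\begin{proof}
Let $\bar\eta:=\theta+\Omega t+m(1-e^{-t/m})(u_0-\Omega)$ be the solution for $K=0$. Then \eqref{flow} is equivalent to
\[
\eta(t)=\bar\eta(t)+\int_0^t\big(1-e^{-(t-\tau)/m}\big)F[\eta](\tau)\,d\tau .
\]
Consider the complete metric space of functions that are continuous in $t$ and at finite distance from $\bar\eta$ for the distance $\sup_{\theta,\Omega,t}e^{-4Kt}|\eta-\tilde\eta|$. Since $|F|\le K$, the right-hand side maps this space into itself, and every solution belongs to it. Since $|F[\eta]-F[\tilde\eta]|\le2K\sup_{\theta,\Omega}|\eta-\tilde\eta|$ at each time and $\int_0^t2Ke^{4K\tau}d\tau\le\frac12e^{4Kt}$, the map is a contraction.
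\end{proof}

From now on $\eta$ is this solution and $v:=\dot\eta$. We freeze the force by setting
\[
f(x,t):=K\int_{\T\times\R}\sin(\eta(\theta_*,\Omega_*,t)-x)\,d\mu(\theta_*,\Omega_*).
\]
Every derivative $\pa_x^kf$, $k\ge0$, is continuous and satisfies $|\pa_x^kf|\le K$. Let $X=X(t;x,\omega,\Omega)$ solve the pendulum equation
\[
m\ddot X+\dot X=\Omega+f(X,t),\qquad (X,\dot X)|_{t=0}=(x,\omega).
\]
It is smooth in $(x,\omega)$ by the smooth dependence of solutions of ordinary differential equations on their initial values. By uniqueness for the same equation,
\begin{equation}\label{rep}
\eta(\theta,\Omega,t)=X(t;\theta,u_0(\theta,\Omega),\Omega),\qquad \eta(\theta+2\pi,\Omega,t)=\eta(\theta,\Omega,t)+2\pi .
\end{equation}

\begin{lemma}\label{lem_X}
Let $Y=\pa_{x,\omega}^\alpha X$ with $|\alpha|\ge1$. Then $|Y|+|\dot Y|+|\ddot Y|\le C(\alpha,T)$ for $0\le t\le T$, uniformly in $x,\omega,\Omega$ and in the initial data.
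\end{lemma}

\begin{proof}
Differentiation removes $\Omega$ from the equation and gives
\[
m\ddot Y+\dot Y-\pa_xf(X,t)Y=R_\alpha,\qquad Y(0),\dot Y(0)\in\{0,1\}.
\]
Here $R_\alpha=0$ if $|\alpha|=1$, and in general $R_\alpha$ is a polynomial in the bounded functions $\pa_x^kf(X,t)$ and the derivatives of $X$ of orders $1,\dots,|\alpha|-1$. Gr\"onwall's lemma and induction on $|\alpha|$ give the bound.
\end{proof}

At every point where $\pa_\theta u_0$ exists, \eqref{rep} shows that the Jacobian is
\begin{equation}\label{J}
J:=\pa_\theta\eta=\pa_xX+\pa_\omega X\,\pa_\theta u_0 .
\end{equation}
It satisfies
\begin{equation}\label{Jeq}
m\ddot J+\dot J=cJ,\qquad (J,\dot J)|_{t=0}=(1,\pa_\theta u_0),\qquad c:=\pa_xf(\eta,t)\in[-K,K].
\end{equation}
Infima and bounds for $J$ refer to all such points. By Lemma \ref{lem_X},
\begin{equation}\label{Jbd}
|J|+|\dot J|\le C(T)\big(1+\|\pa_\theta u_0\|_{L^\infty}\big)\qquad\text{for }0\le t\le T.
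\end{equation}

\subsection{An auxiliary inequality}
We recall a case of the Gagliardo--Nirenberg inequality \cite{Nir}.

\begin{lemma}\label{lem_GN}
Let $I$ be $\T$ or a bounded interval, and let $1\le j\le s$. Then for $p\in H^s(I)$,
\[
\big\||\pa_\theta^jp|^{s/j}\big\|_{L^2(I)}\le C(I,s)\,\|p\|_{L^\infty(I)}^{s/j-1}\,\|p\|_{H^s(I)} .
\]
\end{lemma}

The threshold theorem of \cite{CL} needs only $I=\T$ and $s=2$. In that case the lemma is one integration by parts:
\[
\int_\T(\pa_\theta p)^4\,d\theta=-3\int_\T p\,(\pa_\theta p)^2\pa_\theta^2p\,d\theta\le3\|p\|_{L^\infty}\|(\pa_\theta p)^2\|_{L^2}\|\pa_\theta^2p\|_{L^2}.
\]

\section{Local-in-time existence and uniqueness of classical solutions}\label{sec_loc}

\subsection{The Eulerian system}
Set
\[
\mn(t):=\|\rho(t)\|_{H^s_g}+\|\rho(t)\|_{L^\infty}+\|u(t)\|_{H^{s+1}_g}+\|\pa_\theta u(t)\|_{L^\infty}.
\]
The case $s=2$ of the following theorem is \cite[Theorem 5.1]{CL}.

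\begin{theorem}\label{thm_loc}
Let $s\ge1$ and $0<N<M$. There is $T_0=T_0(N,M)>0$ with the following property. If $\rho_0>0$ and $\mn(0)<N$, then \eqref{main}--\eqref{ini} has a unique solution on $[0,T_0]$, and
\[
(\rho,u)\in\mc([0,T_0];H^s_g)\times\mc([0,T_0];H^{s+1}_g),\qquad \sup_{0\le t\le T_0}\mn(t)<M .
\]
\end{theorem}

We deduce it from two propositions that hold on time intervals of any length. The first is the method of characteristics.

\begin{proposition}\label{prop_char}
Let $\rho_0>0$, and let $\rho_0$ and $\pa_\theta u_0$ be bounded. Then \eqref{main}--\eqref{ini} has a solution on $[0,T]$ if and only if $\inf_{\T\times\R\times[0,T]}J>0$. The solution is unique and is given by
\begin{equation}\label{sol}
\rho\circ\eta=\rho_0/J,\qquad u\circ\eta=v,\qquad\text{so that}\qquad(\pa_\theta u)\circ\eta=\dot J/J .
\end{equation}
\end{proposition}

\begin{proof}
Let $u$ be bounded for each $\Omega$, with $|\pa_\theta u|\le L$, and let $\zeta$ be its flow: $\dot\zeta=u\circ\zeta$ and $\zeta|_{t=0}=\theta$. The difference quotients of $\zeta$ in $\theta$ lie in $[e^{-Lt},e^{Lt}]$. Hence, for fixed $\Omega$, the map $\phi\mapsto\psi:=\phi\circ\zeta$ is a bijection of the Lipschitz test functions on $\T\times[0,T]$ that vanish at $t=T$, and it preserves their values at $t=0$. For bounded $w$ and $S$, a change of variables gives
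\[
\iint\big(w(\pa_t\phi+u\pa_\theta\phi)+S\phi\big)\,d\theta dt=\iint\big((w\circ\zeta)\,\pa_t\psi+(S\circ\zeta)\,\psi\big)\,\pa_\theta\zeta\,d\theta dt .
\]
Thus $\pa_tw+\pa_\theta(uw)=S$ is equivalent to $\pa_t\big((w\circ\zeta)\pa_\theta\zeta\big)=(S\circ\zeta)\pa_\theta\zeta$, with the same initial value. Take $w=\rho$ and then $w=\rho u$, and divide the second equation by $\rho_0$. For bounded $\rho$, this shows that \eqref{main}--\eqref{ini} is equivalent to
\begin{equation}\label{equiv}
(\rho\circ\zeta)\,\pa_\theta\zeta=\rho_0,\qquad m\ddot\zeta+\dot\zeta=\Omega+F[\zeta],\qquad \dot\zeta|_{t=0}=u_0 .
\end{equation}
The equation for $\zeta$ is obtained for almost every $\theta$, and its integrated form extends to every $\theta$ by continuity.

If $(\rho,u)$ is a solution, then $\zeta=\eta$ by Lemma \ref{lem_flow}. This gives $J\ge e^{-LT}$ and \eqref{sol}. Conversely, if $\inf J>0$, then by \eqref{rep} and \eqref{Jbd} each $\eta(\cdot,\Omega,t)$ is a bi-Lipschitz homeomorphism of $\T$. So \eqref{sol} defines a pair $(\rho,u)$ with the required bounds. The flow of $u$ is $\eta$, and \eqref{equiv} holds.
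\end{proof}

The second proposition says that no regularity is lost while $J$ stays away from zero.

\begin{proposition}\label{prop_reg}
Suppose that $\rho_0>0$, $\mn(0)\le N$, and $J\ge\delta>0$ on $\T\times\R\times[0,T]$. Then the solution \eqref{sol} belongs to $\mc([0,T];H^s_g)\times\mc([0,T];H^{s+1}_g)$, and
\[
\mn(t)\le\mn(0)+C(N,T,\delta)\,t\qquad\text{for }0\le t\le T.
\]
\end{proposition}

\begin{proof}
Let $w$ be any of the functions $\rho,\dots,\pa_\theta^s\rho,u,\dots,\pa_\theta^{s+1}u$. Put $\hat w:=J^{1/2}\,w\circ\eta$, so that $\|w(t)\|_{L^2_g}=\|\hat w(t)\|_{L^2_g}$.

\medskip
\noindent$\bullet$ (Step 1: A pointwise bound). Let $p:=(\pa_\theta u_0,\rho_0)$. We claim that
\begin{equation}\label{dom}
|\hat w|+|\pa_t\hat w|\le CW,\qquad W:=1+|\Omega|+|u_0|+\sum_{j=1}^s|\pa_\theta^jp|^{s/j}.
\end{equation}
For $w=u$ this follows from \eqref{Jbd} and the bound $|v|+|\dot v|\le C(1+|\Omega|+|u_0|)$, which comes from \eqref{flow}.

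For the other cases, let $\ma$ be the algebra generated by the components of $p$, by $J^{\pm1/2}$, and by the functions $\pa_{x,\omega}^\alpha X$ and $\pa_{x,\omega}^\alpha\dot X$, $|\alpha|\ge1$, evaluated at $(t;\theta,u_0,\Omega)$. By Lemma \ref{lem_X} and \eqref{J}, the generators, and hence all $a\in\ma$, satisfy
\[
|a|+|\dot a|\le C_a(N,T,\delta),\qquad \pa_\theta a\in\ma+\ma\,\pa_\theta p_1+\ma\,\pa_\theta p_2 .
\]
Now $\rho\circ\eta=\rho_0/J$ and $(\pa_\theta u)\circ\eta=\dot J/J$ belong to $\ma$, and $(\pa_\theta w)\circ\eta=J^{-1}\pa_\theta(w\circ\eta)$. By induction, $\hat w$ is a finite sum of terms
\begin{equation}\label{terms}
a\;\pa_\theta^{j_1}p_{i_1}\cdots\pa_\theta^{j_n}p_{i_n},\qquad a\in\ma,\quad n\ge0,\quad j_1,\dots,j_n\ge1,\quad j_1+\dots+j_n\le s.
\end{equation}
The chain rule is legitimate here because $p(\cdot,\Omega)\in H^s(\T)$ for $g$-almost every $\Omega$, so that the derivatives of $p$ of order less than $s$ are absolutely continuous. In \eqref{terms} only $a$ depends on $t$. The product of the other factors is at most $A^s\le W$, where $A:=\max\{1,\max_{1\le j\le s}|\pa_\theta^jp|^{1/j}\}$. This proves \eqref{dom}.

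\medskip
\noindent$\bullet$ (Step 2: Integration). Since $p$ is bounded, the right-hand side in Lemma \ref{lem_GN} is at most $C(N)\|p(\cdot,\Omega)\|_{H^s}$. Squaring, integrating against $g$, and using \eqref{standing}, we get $\|W\|_{L^2_g}\le C(N)$. By \eqref{dom}, the function $t\mapsto\|w(t)\|_{L^2_g}$ is Lipschitz with constant $C(N,T,\delta)$. So are $\|\rho(t)\|_{L^\infty}$ and $\|\pa_\theta u(t)\|_{L^\infty}$, because $\rho_0/J$ and $\dot J/J$ belong to $\ma$. This gives the bound on $\mn$.

Finally, for bounded continuous $\phi$ on $\T\times\R$, the integral
\[
\int_{\T\times\R}w(t)\,\phi\,g\,d\theta d\Omega=\int_{\T\times\R}\hat w(t)\,J^{1/2}\phi(\eta,\Omega)\,g\,d\theta d\Omega
\]
is continuous in $t$ by dominated convergence. Thus $t\mapsto w(t)$ is weakly continuous in the Hilbert space $L^2_g$. Its norm is continuous, so it is strongly continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_loc}]
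By \eqref{Jbd} and $J|_{t=0}=1$, we have $J\ge1/2$ up to a time $T_1=T_1(N)>0$. Apply the two propositions on $[0,T_1]$, and take $T_0:=\min\{T_1,(M-N)/C(N,T_1,1/2)\}$.
\end{proof}

\begin{remark}
If $s\ge2$, then $p(\cdot,\Omega)\in\mc^1(\T)$ for $g$-almost every $\Omega$. For these frequencies, \eqref{sol} shows that $\rho$ and $u$ are $\mc^1$ in $(\theta,t)$, so the solution is classical.
\end{remark}

\subsection{The Lagrangian system}\label{sec_lag}
This subsection is not used later. The Lagrangian system of \cite{CL} consists of \eqref{flow} and the relation $hJ=\rho_0$, posed on a set of labels $\ms_0$ outside which $\rho_0$ vanishes. We take $\ms_0=I\times\R$, where $I$ is $\T$ or a fixed arc.

\begin{theorem}\label{thm_lag}
Let $s\ge1$, $L>0$, and $0<M<M'$. There is $T_0=T_0(M,M',L)>0$ with the following property. If $\rho_0\in(H^s_g\cap L^\infty)(\ms_0)$, $\|u_0\|_{H^{s+1}_g(\ms_0)}<M$, and $\|\pa_\theta u_0\|_{L^\infty(\ms_0)}\le L$, then the Lagrangian system has a unique solution
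\[
(h,v)\in\mc([0,T_0];H^s_g(\ms_0))\times\mc([0,T_0];H^{s+1}_g(\ms_0)),\qquad\text{and}\qquad\sup_{0\le t\le T_0}\|v(t)\|_{H^{s+1}_g}\le M'.
\]
\end{theorem}

\begin{proof}
Lemma \ref{lem_flow} determines $v$. By \eqref{Jbd}, $J\ge1/2$ up to a time depending only on $L$, and then $h=\rho_0/J$. Both $h$ and $\pa_\theta v=\dot J$ belong to $\ma$, so their first $s$ derivatives in $\theta$ are sums of terms \eqref{terms}. As above, it follows that $(h,v)$ is Lipschitz in time with values in $H^s_g\times H^{s+1}_g$. The terms for $v$ do not involve $\rho_0$, so $\|v(t)\|_{H^{s+1}_g}\le M+C(M,L)t$.
\end{proof}

\begin{remark}
In \cite[Theorem 3.1]{CL} this is asserted without the two $L^\infty$ hypotheses. For identical oscillators they follow from the Sobolev embedding, with $L\le CM$. For general $g$ the assertion fails without them. Let $g$ be uniform on $(0,1)$, and take $\rho_0=1/(2\pi)$ and $u_0=-\Omega^{-1/4}\sin\theta$ on $\T\times(0,1)$. These data lie in every $H^s_g$. By Lemma \ref{lem_X}, $\pa_xX=1+O(t^2)$ and $\pa_\omega X=t+O(t^2)$ uniformly. Fix any small $t>0$. For all sufficiently small $\Omega$, \eqref{J} gives $J(0,\Omega,t)<0<J(\pi,\Omega,t)$. Hence $h=\rho_0/J$ is unbounded in $\theta$ for these $\Omega$, and $h(t)\notin H^1_g$.
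\end{remark}

\section{Critical threshold phenomena}\label{sec_cri}
We can now prove the main result. The case $s=2$ contains \cite[Theorem 5.2]{CL}.

\begin{theorem}\label{thm_cri}
Let $s\ge1$, $\rho_0>0$, and $\mn(0)<\infty$, and let $d_-$ and $d_-^*$ be given by \eqref{thr}.
\begin{itemize}
\item[(i)] {\bf (Subcritical region)} If $4Km\le1$ and $\pa_\theta u_0\ge d_-$ on $\T\times\R$, then \eqref{main}--\eqref{ini} has a unique global solution, and
\[
(\rho,u)\in\mc([0,\infty);H^s_g)\times\mc([0,\infty);H^{s+1}_g).
\]
\item[(ii)] {\bf (Supercritical region)} If $\e:=d_-^*-\pa_\theta u_0(\theta_0,\Omega_0)>0$ at some point $(\theta_0,\Omega_0)$, then the solution blows up in finite time. More precisely, its lifespan $T^*$ is at most $1/\e$, and $\pa_\theta u$ is unbounded from below on $\T\times\R\times[0,T^*)$.
\end{itemize}
\end{theorem}

\begin{proof}
By Propositions \ref{prop_char} and \ref{prop_reg}, the solution exists, is unique, and has the stated regularity precisely on $[0,T^*)$, where
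\[
T^*:=\sup\Big\{T\ge0:\inf_{\T\times\R\times[0,T]}J>0\Big\}.
\]
For $\lambda\in\R$, put $y:=e^{-\lambda t}J$ and $\sigma:=-(1+2m\lambda)/m$. Then \eqref{Jeq} becomes
\begin{equation}\label{y}
m\frac{d}{dt}\big(e^{-\sigma t}\dot y\big)=e^{-\sigma t}(c-\lambda-m\lambda^2)\,y,\qquad y(0)=1,\quad\dot y(0)=\pa_\theta u_0-\lambda .
\end{equation}

(i) Take $\lambda=d_-$. Then $c-\lambda-m\lambda^2=c+K\ge0$ and $\dot y(0)\ge0$. As long as $y>0$, \eqref{y} gives $\dot y\ge0$ and hence $y\ge1$. So $y$ never vanishes, $J\ge e^{d_-t}$ for all $t\ge0$, and $T^*=\infty$.

(ii) Take $\lambda=d_-^*$ and work at the point $(\theta_0,\Omega_0)$. Then $c-\lambda-m\lambda^2=c-K\le0$, $\sigma>0$, and $\dot y(0)=-\e$. As long as $y>0$, \eqref{y} gives $\dot y\le-\e e^{\sigma t}\le-\e$. So $y$ vanishes by time $1/\e$, and $T^*\le1/\e$. The infimum of $J$ over $\T\times\R\times[0,T^*)$ is zero, since otherwise \eqref{Jbd} would keep $J$ away from zero beyond $T^*$. By \eqref{sol}, $J=\exp\int_0^t(\pa_\theta u)\circ\eta\,d\tau$, so $\pa_\theta u$ is unbounded from below.
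\end{proof}

\begin{remark}
In case (i), the proof and \eqref{sol} also give $\pa_\theta u\ge d_-$ and $\rho\le\|\rho_0\|_{L^\infty}e^{-d_-t}$. In case (ii), $\dot J<0$ at the first zero of $J(\theta_0,\Omega_0,\cdot)$. As that time is approached, $\dot J/J\to-\infty$ and $\rho_0/J\to+\infty$ along this characteristic.
\end{remark}

\section{Synchronization estimates for identical oscillators}\label{sec_syn}
Let $g=\delta_0$ and drop $\Omega$ from the notation. The results below concern the global flow of Lemma \ref{lem_flow}. They apply to every solution of the Lagrangian system for as long as it exists.

\subsection{Kinetic energy and order parameter}
Set
\[
v_c:=\int_\T v\,d\mu,\qquad \me_k:=\frac12\int_\T(v-v_c)^2\,d\mu,\qquad r:=\left|\int_\T e^{\mathrm i\eta}\,d\mu\right| .
\]
The next statement is \cite[Theorem 4.1]{CL}. We include it for completeness. The proof is a condensed form of the energy argument given there, which builds on \cite{CHM}.

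\begin{theorem}
If $u_0\in L^2(\mu)$, then as $t\to\infty$,
\[
\me_k(t)\to0\qquad\text{and}\qquad r(t)^2\to r(0)^2-\frac{2m}{K}\me_k(0)+\frac4K\int_0^\infty\me_k(\tau)\,d\tau .
\]
\end{theorem}

\begin{proof}
The sine is odd, so $\int F[\eta]\,d\mu=0$ and $\frac K2\frac{d}{dt}r^2=\int vF[\eta]\,d\mu$. Multiplying \eqref{flow} by $v-v_c$ and integrating, we obtain
\[
m\dot\me_k+2\me_k=\int_\T(v-v_c)F[\eta]\,d\mu=\frac K2\frac{d}{dt}r^2 .
\]
Since $0\le r\le1$, integration in time shows that $\me_k$ is bounded and integrable on $(0,\infty)$. The middle term is at most $K\sqrt{2\me_k}$ in absolute value, so $\dot\me_k$ is bounded. Hence $\me_k\to0$, and the integrated identity gives the limit of $r^2$.
\end{proof}

\subsection{Phase and velocity diameters}
Regard $\ms_0=\{\rho_0>0\}$ as a subset of an interval of length $2\pi$. Let $d_\eta(t)$ and $d_v(t)$ be the diameters of $\eta(\ms_0,t)$ and $v(\ms_0,t)$ in $\R$. In \cite[Theorem 4.2]{CL}, their exponential decay is proved by the method of \cite{CHY1}, under an a priori bound on $\|v(t)\|_{H^3}$ that serves to keep the characteristics ordered. The classical Lyapunov argument for linearized stability, applied to each pair of oscillators, needs neither the bound nor the ordering.

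\begin{theorem}
There are $\e_0,\Lambda,C_0>0$, depending only on $m$ and $K$, such that if $d_\eta(0)+d_v(0)\le\e_0$, then
\begin{equation}\label{decay}
d_\eta(t)+d_v(t)\le C_0e^{-\Lambda t}\big(d_\eta(0)+d_v(0)\big)\qquad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
Fix $\theta_1,\theta_2\in\ms_0$ and let $z:=\eta(\theta_1,t)-\eta(\theta_2,t)$. By the mean value theorem for $f(\cdot,t)$, there is $\xi$ between the two phases such that
\[
m\ddot z+\dot z+Kz=\beta z,\qquad \beta:=K\int_\T\big(1-\cos(\eta-\xi)\big)\,d\mu\in\big[0,Kd_\eta^2/2\big].
\]
The quadratic form $E:=(m\dot z+z)^2+m^2\dot z^2+2mKz^2$ is comparable to $z^2+\dot z^2$, and
\[
\dot E=-2m\dot z^2-2Kz^2+2\beta z(z+2m\dot z).
\]
Hence there are $\delta,\Lambda>0$ such that $\dot E\le-2\Lambda E$ whenever $d_\eta\le\delta$. Taking the supremum over $\theta_1,\theta_2$, we get \eqref{decay} with some $C_0\ge1$ for as long as $d_\eta\le\delta$. With $\e_0:=\delta/(2C_0)$, this gives $d_\eta\le\delta/2$. The function $d_\eta$ is continuous, because $d_v\le d_v(0)+2K$ by \eqref{flow}. So it never reaches $\delta$.
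\end{proof}

\section{Conclusion}
We showed that a solution of \eqref{main} exists, is unique, and keeps its weighted Sobolev regularity exactly as long as the Jacobian of a globally defined flow stays away from zero. Both critical thresholds then follow from the linear equation \eqref{Jeq} and the bound $|c|\le K$. We did not enlarge the subcritical or the supercritical region. For data in neither region, Proposition \ref{prop_char} still characterizes the lifespan, but deciding whether it is finite calls for finer information on the coefficient $c$, that is, on the evolution of the order parameter.

\end{document}
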